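\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\begin{document}
\title{\bf The persistence of the magnetic inverse cascade under Silk damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the full three-dimensional incompressible MHD equations, with
any constant viscosity and magnetic diffusivity, have a solution whose
inverse cascade never stops. The plasma starts from rest, the initial field
is nonhelical and has no power below a fixed wavenumber, and the Reynolds
number is as small as one wishes. Along a sequence of times the product of
field strength and coherence length tends to infinity, while the ratio of
kinetic to magnetic energy tends to zero. For a perfect conductor with a
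growing viscosity $\nu(t)$ we show that a finite fraction of the magnetic
energy can cross arbitrarily many decades if and only if $\int dt/\nu$
diverges.
\end{abstract}

A magnetic field created in the early universe is typically born on scales
far below those of galaxies. Its relevance today therefore depends on the
inverse cascade, by which the nonlinear terms of magnetohydrodynamics (MHD)
move energy to longer wavelengths \cite{beo1}. For much of the time before
recombination this has to take place in a plasma made very viscous by photon
diffusion \cite{silk}.

Two questions arise. One is whether a cascade can operate in such a plasma,
and the other is when it must end. Brandenburg, Enqvist and Olesen
\cite{beo2} found numerically that in shell models the transfer survives a
large viscosity, although equipartition is lost. They conjectured that the
same holds in full MHD, and estimated that the cascade ends when the Reynolds
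number has dropped to unity. Subsequent work showed that Alfv\'en waves
survive by becoming overdamped \cite{overdamped}, and that nonhelical fields
also display inverse transfer \cite{nonhel}. The latter is attributed to the
conservation of the Hosking integral \cite{hs}, which gives
$B\propto l^{-5/4}$ for the field strength at coherence length $l$. Scaling
arguments for the viscous epochs are given in \cite{bj,uchida}. Most
recently, Schiff and Brandenburg \cite{sb} found in two-dimensional
simulations that at constant viscosity the cascade continues below unit
Reynolds number, with $B\propto l^{-1}\propto t^{-1/2}$, whereas it stagnates
when the viscosity grows realistically. The nonlinear results just quoted
rest on scaling arguments or on simulations with a finite range of scales.
Our aim is to give rigorous answers in three dimensions.

In conformal time and comoving variables, subsonic motions of the radiation
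fluid obey \cite{beo1,overdamped}
\begin{equation}\label{mhd}
\begin{split}
\partial_tu&=\nu\Delta u-\PP\,{\rm div}(u\otimes u-B\otimes B),\\
\partial_tB&=\eta\Delta B+{\rm curl}(u\times B),\qquad
{\rm div}\,u={\rm div}\,B=0 .
\end{split}
\end{equation}
Here $B$ is in Alfv\'en units, $\nu$ is the viscosity, $\eta$ is the magnetic
diffusivity, and $\PP$ projects on solenoidal fields. For fields which do not
decay at infinity we use, as usual, the integral (Duhamel) form of
(\ref{mhd}). The main result is the following.

\stm{Theorem 1}{For any constants $\nu,\eta,\delta>0$, Eqs.~(\ref{mhd}) have
a smooth solution on $\mathbb{R}^3\times[0,\infty)$, bounded on finite time
intervals and mirror symmetric in $y$, with these properties.

(i) At $t=0$ we have $u=0$, and the Fourier transform of $B$ is supported in
a shell $0<k_{\min}\le|k|\le k_{\max}$.

(ii) $|u|\le\delta\sqrt{\nu/t}$ everywhere and at all times.

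(iii) There are sequences $k_n\to0$ and $M_n\to\infty$ such that, everywhere
in space and for $1/n\le\eta k_n^2t\le1$,
\begin{equation}\label{wave}
|u|+\bigl|B-M_nk_n\,e^{-\eta k_n^2t}\sin(k_ny)\,\hat z\bigr|\le\eta k_n/n .
\end{equation}}

Ohmic decay alone would remove the initial field exponentially fast, so the
waves (\ref{wave}) are entirely due to nonlinear transfer. By (ii) the
Reynolds number formed with the viscous length $\sqrt{\nu t}$ never exceeds
$\delta$. In the intervals (iii) the Reynolds number $|u|/\nu k_n$ tends to
zero, and so does $u^2/\langle B^2\rangle$. Hence no criterion based on the
Reynolds number can decide for all fields when the cascade ends. Moreover,
$Bl$ and $t\langle B^2\rangle$ are unbounded. Along these times the field
thus outlasts both the Hosking law and the two-dimensional law, although
mirror symmetry excludes a net helicity.

What does limit the cascade is the growth of the viscosity. Let $\eta=0$, and
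fix a periodic box of side $2\pi/k_b$ and a number $E>0$. For an integer
$\Lambda\ge2$ consider all smooth solutions which start from rest with mean
magnetic energy density at most $E$, at most a fraction $\Lambda^{-2}$ of it
being in modes with $|k|<\Lambda k_b$. Let $f(\Lambda)$ be the supremum, over
these solutions and over time, of the magnetic energy at $|k|=k_b$ divided by
the initial energy.

\stm{Theorem 2}{Let $\nu(t)$ be smooth, positive and nondecreasing. If
$\int_0^\infty dt/\nu=\infty$, then $f(\Lambda)=1$ for every $\Lambda$, and
this value is approached at arbitrarily small Reynolds number. If
$\int_0^\infty dt/\nu<\infty$, then $f(\Lambda)\to0$ as $\Lambda\to\infty$.}

The proof of Theorem 1 uses the fact that a slowly modulated wave generates a
longer wave. This is the two-scale idea of mean-field electrodynamics
\cite{moffatt}, and it also underlies norm inflation for the Navier--Stokes
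and MHD equations \cite{inflation}. The idea of nesting such modulations is
due to Coiculescu and Palasek \cite{cp}. Palasek \cite{palasek} used it to
obtain Navier--Stokes cascades with any finite number of steps. Cheskidov,
Dai and Palasek \cite{cdp} constructed cascades which come in from infinite
wavenumber, and Dai \cite{dai} extended these to MHD. Alternating shear flows
act on a scalar in a similar way in \cite{cl}, where the flow is prescribed.
In the Navier--Stokes constructions each step squares the Reynolds number,
which therefore cannot be small. The new elements here are a cycle which
amplifies the vector potential at arbitrarily small Reynolds number, with all
flows driven by the field, and a correction of errors which lets the cycle
run towards $k=0$ for ever.

\bigskip
Let us begin with a stability estimate. We put $W=(u,B)$ and write
(\ref{mhd}) as
\begin{equation}\label{abs}
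\partial_tW=D\Delta W+\cL Q(W,W),\qquad D={\rm diag}(\nu,\eta).
\end{equation}
Here $Q$ is the symmetric bilinear map with
$Q(W,W)=(u\otimes u-B\otimes B,\;u\times B)$, and
$\cL(R,\cE)=(-\PP\,{\rm div}R,\;{\rm curl}\,\cE)$. The symbol $\cL(k)$ is
homogeneous of degree one and smooth for $k\ne0$, so it is Lipschitz.
Eq.~(\ref{abs}) makes sense also for complex and non-solenoidal fields, and
it is invariant under $W\to\lambda W(\lambda x,\lambda^2t)$.

For a periodic field with Fourier coefficients $Z_k$ let
$\|Z\|=\sum|Z_k|$. This norm is submultiplicative and bounds $\sup|Z|$. When
the mean vanishes let $\|Z\|_{\pm1}=\sum|k|^{\pm1}|Z_k|$. We shall use
\begin{equation}\label{basic}
\|\cL Z\|_{-1}\le C\|Z\|,\quad
\|e^{tD\Delta}Z\|\le Ct^{-1/2}\|Z\|_{-1},\quad
\|Z\|^2\le\|Z\|_{-1}\|Z\|_1 .
\end{equation}
By the first two inequalities, Picard iteration solves (\ref{abs}) for a time
which depends only on the norm $\|W_0\|$ of the datum. We also need the scale
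invariant norm
\[
[Z]=\sup_{t>0}\sqrt t\,\|Z(t)\|+\Bigl(\int_0^\infty\|Z(t)\|^2dt\Bigr)^{1/2}.
\]
The following is a perturbative form of the estimate of Lei and Lin
\cite{leilin}.

\stm{Lemma 1}{Let $U(t)$ be periodic with zero mean, continuous in
$\|\cdot\|$, and satisfy $[U]\le H$ and
$\partial_tU=D\Delta U+\cL Q(U,U)+F$. Let $W_0$ have the same period, zero
mean and $\|W_0\|<\infty$. If
\[
\chi=\|W_0-U(0)\|_{-1}+\int_0^\infty\|F\|_{-1}dt+\sup_t\,t\|F\|_{-1}
\le\chi_0,
\]
then the solution with datum $W_0$ is global and $[W-U]\le C\chi$. The
constants $\chi_0>0$ and $C$ depend only on $H$, $\nu$ and $\eta$, and not on
the period.}

To prove this, put $Z=W-U$, $G=2Q(U,Z)+Q(Z,Z)$ and $\mu=\min(\nu,\eta)$. Each
mode obeys $d|Z_k|/dt+\mu|k|^2|Z_k|\le C|k||G_k|+|F_k|$. Dividing by $|k|$ and
summing, we get
\[
\frac d{dt}\|Z\|_{-1}+\mu\|Z\|_1\le C(\|U\|+\|Z\|)\|Z\|+\|F\|_{-1}.
\]
As long as $\|Z\|_{-1}$ is below a fixed small number, the last inequality in
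(\ref{basic}) turns this into
\begin{equation}\label{gron}
\frac d{dt}\|Z\|_{-1}+\frac\mu2\|Z\|_1\le C\|U\|^2\|Z\|_{-1}+\|F\|_{-1}.
\end{equation}
For small $\chi$, Gronwall's inequality gives
$\sup\|Z\|_{-1}+\int\|Z\|_1dt\le C\chi$, and hence
$\int\|Z\|^2dt\le C\chi^2$. Next let $Y(t)=\sup_{t'\le t}\sqrt{t'}\|Z(t')\|$.
Duhamel's formula on $[(1-\theta)t,t]$, with $\theta\le1/2$, gives
\[
Y\le C\theta^{-1/2}\chi+C'\theta^{1/2}(HY+Y^2+\chi).
\]
Choose $\theta$ so that $C'\theta^{1/2}H\le1/2$. Since $Y$ is continuous and
$Y(0)=0$, it follows that $Y\le C\chi$ for small $\chi$. Thus $\|W\|$ stays
finite, and the lemma is proved.

We call a periodic datum with zero mean and $\|W_0\|<\infty$ {\it regular} if
its solution is global and $[W]<\infty$. By Lemma 1 the regular data of a
given period form an open set, on which $[W]$ is locally bounded. On compact
subsets we have, uniformly,
\begin{equation}\label{decay}
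\|W(t)\|\le Ce^{-ct}.
\end{equation}
Indeed, $\|W\|_{-1}\le C\|W\|\le Ct^{-1/2}$ is small after a fixed time, and
then it decays exponentially by (\ref{gron}) with $U=0$. Lemma 1 with $U=0$,
started at time $t-1$, transfers this decay to $\|W(t)\|$.

To a regular datum we assign its {\it impulse}
\begin{equation}\label{imp}
I=(R,\cE)=\int_0^\infty\langle Q(W,W)\rangle\,dt ,
\end{equation}
where the brackets denote a spatial average. It consists of the total stress
and the total electromotive force produced while the field decays, and it is
scale invariant. Picard iteration and (\ref{decay}) show that $W(t)$ and $I$
depend holomorphically on the datum.

\bigskip
We now describe one step of the cascade. Let $W_0(x;X,s)$ be real,
solenoidal, regular data of period $2\pi$ in $x$, with wavevectors in a fixed
finite set. We assume that they are analytic in an angle $X$ and in a
parameter $s$ near a compact set. Denote the solutions by $W(x,t;X,s)$, the
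impulses by $I(X,s)$, and the average of $I$ over $X$ by $\bar I(s)$. Let $n$
be one of $\hat x,\hat y,\hat z$, and let $\e=1/N$ with $N$ a large integer.
We write $Z^\flat$ for $Z$ evaluated at $X=\e\,n\cdot x$, and $T$ for the
truncation of a Fourier series in $X$ to harmonics $|m|\le\sqrt N$. The
modulated datum is
\begin{equation}\label{mod}
W_0^\e=\PP\,(TW_0)^\flat+\e\,(0,b)^\flat .
\end{equation}
Here $b(X,s)\perp n$ is a trigonometric polynomial in $X$ with zero mean,
analytic in $s$. It will vanish in all but two steps.

Regard $I$ as a field which depends on position through $X=n\cdot x$, and
define
\begin{equation}\label{V}
V(X,\tau)=e^{\tau D\partial_X^2}\bigl(\cL I+(0,b)\bigr),\qquad
V^\e=\e V(\e\,n\cdot x,\e^2t).
\end{equation}
If a field depends only on $n\cdot x$ and both its parts are perpendicular to
$n$, then $\cL Q$ vanishes on it. So $V$ is an exact solution of (\ref{abs}).
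We denote its impulse by $I_V$.

\stm{Lemma 2}{For large $N$ the datum (\ref{mod}) is regular, and its
solution $W^\e$ and impulse $I^\e$ satisfy
\begin{equation}\label{step}
[W^\e-W^\flat-V^\e]\le C\e,\qquad I^\e=\bar I+I_V+O(\e),
\end{equation}
uniformly in $s$. The second estimate holds also for the first derivatives
in $s$.}

For the proof, note that the data remain regular for $(X,s)$ in a complex
neighbourhood. We work with complex $s$, so that the claim about derivatives
follows from Cauchy's formula. Let $W_{km}(t)$ and $Q_{km}(t)$ be the Fourier
coefficients of $W$ and of $Q=Q(W,W)$ in $(x,X)$. Shifting the contour in $X$
and using (\ref{decay}), we get
\begin{equation}\label{coef}
\sum_k\bigl(|W_{km}|+|Q_{km}|\bigr)\le Ce^{-c|m|-ct}.
\end{equation}
Let $\bar Q(X,t)$ be the average of $Q$ over $x$. As an approximate solution
we take $U=(TW)^\flat+S$, where the slow part $S$ is defined by
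\[
\partial_tS=D\Delta S+\cL\bar Q^\flat,\qquad S(0)=\e(0,b)^\flat .
\]
The $m$th harmonic of $S-V^\e$ is
\[
\e\int_0^te^{-\e^2m^2D(t-t')}\cL(mn)Q_{0m}(t')\,dt'
-\e\,e^{-\e^2m^2Dt}\int_0^\infty\cL(mn)Q_{0m}(t')\,dt' .
\]
Since $|e^{-\lambda(t-t')}-e^{-\lambda t}|\le\lambda t'e^{-\lambda(t-t')}$,
Eq.~(\ref{coef}) gives
\[
\|S-V^\e\|\le C\e^3e^{-\mu\e^2t}+C\e\,e^{-ct},\qquad
\|V^\e\|\le C\e\,e^{-\mu\e^2t}.
\]
It follows that $[U]$ is bounded independently of $\e$, and that
$[U-W^\flat-V^\e]\le C\e$.

Like $V$, the field $S$ obeys $\cL Q(S,S)=0$. The defect of $U$ is therefore
$F=F_1+\cL F_2-2\cL Q((TW)^\flat,S)$, where, with $k'=k+\e mn$,
\begin{align*}
F_1&=\sum_{k\ne0,\ |m|\le\sqrt N}
\Bigl\{D(|k'|^2-|k|^2)W_{km}+\bigl(\cL(k)-\cL(k')\bigr)Q_{km}\Bigr\}
e^{ik'\cdot x},\\
F_2&=\bigl((T-1)(Q-\bar Q)+Q(W,W)-Q(TW,TW)\bigr)^\flat .
\end{align*}
In the sum, $|k'|\ge|k|/2$, the difference of squares is at most
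$C\e|m||k|$, and $|\cL(k)-\cL(k')|\le C\e|m|$. Hence
$\|F_1\|_{-1}\le C\e e^{-ct}$. By (\ref{coef}),
$\|F_2\|\le Ce^{-c\sqrt N-ct}$. The last term of $F$ is controlled by
$\|S\|\le C\e$. Altogether $\|F\|_{-1}\le C\e e^{-ct}$.

The initial error $(\PP-1)(TW_0)^\flat$ is $O(\e)$ in both $\|\cdot\|$ and
$\|\cdot\|_{-1}$, because $W_0$ is solenoidal in $x$ and
$|\PP(k')-\PP(k)|\le C\e|m|$. Lemma 1 now yields the first estimate in
(\ref{step}).

By this estimate and the Cauchy--Schwarz inequality in time, we may replace
$W^\e$ by $W^\flat+V^\e$ in (\ref{imp}), with an error $O(\e)$. The cross
term is at most $C\int\|W^\flat\|\|V^\e\|dt=O(\e)$. The term quadratic in
$V^\e$ is $I_V$. Finally, $\langle Q^\flat\rangle$ equals $Q_{00}$ plus
coefficients with $|m|\ge N$, so the remaining term is $\bar I+O(e^{-cN})$.
This proves Lemma 2. By scaling it applies to any period $2\pi/k_*$, and the
new wave then has wavenumber $\e k_*$.

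\bigskip
Lemma 2 reduces the cascade to a finite-dimensional problem. All our data
will have $u=0$ and will be symmetric under $y\to-y$, with $B$ an axial
vector. The solutions share this symmetry, and so $R_{xy}=R_{yz}=\cE_y=0$.
The diagonal part of $R$ contributes only a pressure to (\ref{V}). We thus
need to follow only
\[
J=(p,q,r)=(\cE_x,\cE_z,R_{xz}).
\]
We say that an analytic family $W_0(s)$ of such regular data, with
wavevectors in a fixed finite set, {\it covers} a compact set
$\cK\subset\mathbb{R}^3$ if $J(W_0(s))=s$ for $s\in\cK$.

Given such a family, we modulate it by inserting
\[
\sigma=\sigma_0+(p_1,q_1,r_1)\cos X\in\cK
\]
as its parameter, where $\sigma_0,p_1,q_1,r_1$ depend on a new parameter.
Since $\sigma$ is even in $X$, the mirror symmetry is preserved also for
$n=\hat y$. From (\ref{V}) with $b=0$ we find
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
n& u\ \mbox{at}\ \tau=0& B\ \mbox{at}\ \tau=0& J_V\\ \hline
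\hat x& r_1\hat z\sin X& q_1\hat y\sin X&
-\dfrac{q_1r_1}{2(\nu+\eta)}\,(1,0,0)\\[3mm]
\hat z& r_1\hat x\sin X& -p_1\hat y\sin X&
-\dfrac{p_1r_1}{2(\nu+\eta)}\,(0,1,0)\\[3mm]
\hat y& 0& (p_1\hat z-q_1\hat x)\sin X&
\dfrac{p_1q_1}{4\eta}\,(0,0,1)
\end{array}
\end{equation}
The last column follows from (\ref{imp}), since $u$ and $B$ decay as
$e^{-\nu\tau}$ and $e^{-\eta\tau}$. The modulated family has
$J=\sigma_0+J_V+O(\e)$. For $n=\hat x$ and $n=\hat z$ we shall always take
\[
r_1=-d,\qquad d=\delta\nu ,
\]
so that every velocity wave has Reynolds number $\delta$. The first two
entries for $J_V$ are then $(\kappa q_1,0,0)$ and $(0,\kappa p_1,0)$, where
$\kappa=d/(2\nu+2\eta)$.

The errors $O(\e)$ might be amplified by later steps, so we remove them at
once. In each step the new parameter $s$ will range over a compact convex set
$\cK'$ with the origin in its interior, and $\sigma_0+J_V=Ls$ with an
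invertible matrix $L$. Thus $J=Ls+e(s)$, where $e\to0$ in $C^1$ as
$N\to\infty$. Given $\lambda<1$ and $s'\in\lambda L\cK'$, the map
$s\mapsto L^{-1}(s'-e(s))$ is a contraction of $\cK'$ for large $N$. Its fixed
point is analytic in $s'$. With $s'$ as parameter, the new family covers
$\lambda L\cK'$ exactly. We may take $\lambda$ as close to 1 as we like, and
we shall leave enough room in the inequalities below to absorb this loss.

To start, take $u=0$ and $B=(-4\eta r,0,1)\sin y$ with $|r|\le6d$. This wave
simply decays, and $J=(0,0,r)$. Modulate it along $\hat x$ with
$\sigma=(0,0,r-d\cos X)$, adding $b=(p/\kappa)\,\hat y\sin X$. The added
field acts like $q_1=p/\kappa$ in (\ref{table}), so $J=(p,0,r)+O(\e)$.

Here $q$ vanishes exactly. Indeed, nothing depends on $z$, so that
$(B_x,B_y)=(\partial_y\psi,-\partial_x\psi)$ with $\psi$ periodic, and
$\langle u\times B\rangle_z=-\langle u\cdot\nabla\psi\rangle=0$. We correct
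the errors in $(p,r)$ as above. Then we modulate along $\hat z$ with
$\sigma=(p,0,r-d\cos X)$ and $b=-(q/\kappa)\,\hat y\sin X$, which gives
$J=(p,q,r)+O(\e)$. The ranges of $p$ and $q$ are at our disposal. With the
notation
\[
\cK(a_1,a_2,h)=\{\,p^2/a_1^2+q^2/a_2^2\le1,\ |r|\le h\,\},
\]
we have obtained a family covering $\cK(\rho,\rho,3d)$, for any prescribed
$\rho$. From now on $b=0$, so no further large-scale field is put into the
initial data.

We next show that four more steps increase $\rho$ by a fixed factor. Suppose
that $\cK(a_1,a_2,h)$ is covered, and put $\alpha=\kappa/2$ and
$w=\sqrt{1+\alpha^2}$. For $\xi_1^2+\xi_2^2\le1$ and $|r|\le h-d$, modulate
along $\hat x$ with
\begin{equation}\label{shear}
\sigma=\Bigl(\frac{a_1}{w}(\xi_1-\alpha\xi_2\cos X),\
\frac{a_2}{w}(\xi_2+\alpha\xi_1\cos X),\ r-d\cos X\Bigr).
\end{equation}
This lies in $\cK(a_1,a_2,h)$, because the squares of the two inner brackets
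add up to $(\xi_1^2+\xi_2^2)(1+\alpha^2\cos^2X)\le w^2$. By (\ref{table}),
\[
\sigma_0+J_V=\Bigl(\frac{a_1+\kappa\alpha a_2}{w}\,\xi_1,\
\frac{a_2}{w}\,\xi_2,\ r\Bigr).
\]
So the first step replaces $(a_1,a_2,h)$ by
$((a_1+\kappa\alpha a_2)/w,\ a_2/w,\ h-d)$. The second step is a modulation
along $\hat z$, given by (\ref{shear}) with $\alpha\to-\alpha$. In the same
way it replaces $(a_1,a_2,h)$ by $(a_1/w,\ (a_2+\kappa\alpha a_1)/w,\ h-d)$.
Starting from $\cK(\rho,\rho,3d)$, the two steps lead to a set containing
$\cK(g\rho,g\rho,d)$, where
\begin{equation}\label{gain}
g=\frac{1+\kappa\alpha}{1+\alpha^2}=\frac{1+\kappa^2/2}{1+\kappa^2/4}>1 .
\end{equation}

This is the essential point. The modulation of $(p,q)$ in (\ref{shear}) is
tangential to the ellipse, so it costs only a fraction of order $\alpha^2$ of
the range. The gain is of order $\kappa\alpha$, and it wins for every
$\kappa>0$. The effect is related to the growth of products of random shear
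matrices \cite{furst}.

These two steps use up stress, which the third step restores from the
magnetic field. Let $\beta=(g-1)/4$, and take the initial $\rho$ so large
that $\beta^2\rho^2\ge16\eta d$. Modulate along $\hat y$ with
\[
\sigma=(p+\beta\rho\cos X,\ q+\theta\beta\rho\cos X,\ 0),\qquad
\sqrt{p^2+q^2}\le(g-2\beta)\rho,\quad|\theta|\le1 .
\]
Then $\sigma_0+J_V=(p,q,\theta\beta^2\rho^2/4\eta)$, so the range of $r$ is
again at least $4d$. In the fourth step we modulate along $\hat y$ with
\[
\sigma=(p+\beta\rho\cos X,\ q,\ r),\qquad
\sqrt{p^2+q^2}\le(g-3\beta)\rho=(1+\beta)\rho .
\]
Now $J_V=0$, and for all values of the parameters the new wave has
\begin{equation}\label{display}
u=0,\qquad B=\beta\rho\,e^{-\eta\tau}\hat z\sin X .
\end{equation}
Allowing for the four factors $\lambda$, we end with a family covering
$\cK(\rho',\rho',3d)$, where $\rho'=(1+\beta/2)\rho$. The cycle can therefore
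be repeated indefinitely. We let $k_n$ be the wavenumber of the wave
(\ref{display}) in the $n$th cycle, and $M_n=\beta\rho(1+\beta/2)^{n-1}$ its
amplitude, with $\rho$ the initial radius.

\bigskip
It remains to choose the ratios $N_1,N_2,\ldots$ of the successive steps and
to pass to the limit. At each point of space, $W^\flat$ is the value of some
solution of the previous family. It therefore inherits every pointwise bound
which holds for that whole family. Choosing each $N_j$ large enough in turn,
we can secure the following for all members of all the families.

First, a step increases $\sup|W_0|$ by at most $O(\e)$, apart from the two
added fields. So the initial data are uniformly bounded. A step also shifts
their wavevectors by at most $k_*N_j^{-1/2}$, where $2\pi/k_*$ is the current
period. If $\sum N_j^{-1/2}\le1/2$, the original wave and the two added ones
stay within 50\% of their original wavenumbers. Hence (i) holds with a fixed
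shell.

Second, by (\ref{table}) the velocity in $V^\e$ obeys
$\sqrt t\,|u|\le d\sup_\tau\sqrt\tau e^{-\nu\tau}<\frac12\delta\sqrt\nu$. In
the units of Lemma 2, $\sqrt t\,\|V^\e\|\le C\sqrt\e$ for $t\le1/\e$, while
$\sqrt t\,\|W^\flat\|\to0$ uniformly for $t\ge1/\e$. By (\ref{step}), the new
value of $\sup\sqrt t\,|u|$ is at most the larger of the old value and
$\frac12\delta\sqrt\nu$, plus $o(1)$. Thus (ii) is preserved as a strict
inequality.

Third, when $\e^2t$ lies in a compact subset of $(0,\infty)$,
Eq.~(\ref{step}) gives $W^\e=V^\e+O(\e^2)$. Applied to (\ref{display}), this
yields (\ref{wave}) as a strict inequality. When instead $t$ lies in a compact
subset of $(0,\infty)$, we have $W^\e-W^\flat\to0$ uniformly. Hence each later
step preserves the finitely many inequalities (\ref{wave}) obtained before it.
For the same reason we can demand that step $j$ increases $\sup_x|W|$ by at
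most $2^{-j}$ for $1/j\le t\le j$.

Now pick one member from each family. We use the standard theory of bounded
solutions \cite{gim}: they are unique, they exist and stay bounded for a time
depending only on $\sup|W_0|$, and bounds on the solution and on the
derivatives of the datum give bounds on all its derivatives. This theory
applies to (\ref{abs}) without change, since the kernel of $e^{tD\Delta}\cL$
has $L^1$ norm at most $Ct^{-1/2}$. Our data are uniformly bounded and band
limited. Together with the last demand above, this bounds the chosen
solutions and their derivatives uniformly on every finite time interval. A
subsequence converges locally uniformly, and by dominated convergence the
limit satisfies Duhamel's formula. The mirror symmetry and (i)--(iii) pass to
the limit, which completes the proof of Theorem 1.

The solution can also be turned into a random field. Translate it by a vector
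distributed uniformly in a large ball, take a weak limit of the distributions
as the ball grows, and apply a random element of $O(3)$. The resulting
ensemble is homogeneous, isotropic and parity invariant, and each realization
obeys (i)--(iii) up to a phase and an orientation. A filter removing a narrow
band around the wavevectors of (\ref{wave}) annihilates the wave and leaves
only the error. Hence at $t=1/\eta k_n^2$ all but a vanishing fraction of the
magnetic spectrum $E_M(k)$ lies near $k_n$. For the integral scale
$l_0=\int(2\pi/k)E_M\,dk/\int E_M\,dk$ used in \cite{beo2}, we get at these
times
\[
l_0\ge(1-o(1))\,2\pi\sqrt{\eta t},\qquad B_{\rm rms}\,l_0\to\infty .
\]

\bigskip
In the cascade just constructed, each step passes on only a small part of the
energy. Theorem 2 shows that this need not be so over a finite range of
scales. To prove its first half we use an exact solution, built on the
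overdamped Alfv\'en wave of \cite{overdamped} and on the classical fact that
in a $y$-independent flow any function of the flux can serve as $B_y$. With
$k=\Lambda k_b$ and $\zeta=a(t)\cos kx$, put
\begin{equation}\label{exact}
u=(0,0,\partial_t\zeta),\qquad
B=(B_0,\ M\cos\phi,\ B_0\partial_x\zeta),\qquad\phi=k_b(z-\zeta).
\end{equation}
We have $B\cdot\nabla\phi=0$ and $(\partial_t+u\cdot\nabla)\phi=0$. Hence
Eqs.~(\ref{mhd}) with $\eta=0$ reduce, without approximation, to
\[
\ddot a+\nu(t)k^2\dot a+B_0^2k^2a=0 .
\]
Take $\dot a(0)=0$ and $k_ba(0)=j_0$, the first zero of the Bessel function
$J_0$. The average of $B_y$ over $x$ is then initially
$MJ_0(j_0)\cos k_bz=0$. So the only initial mode below $\Lambda k_b$ is the
uniform field $B_0$, which we shall make very weak.

The rate $\Gamma=-\dot a/a$ obeys
$\dot\Gamma=\Gamma^2-\nu k^2\Gamma+B_0^2k^2$, with $\Gamma(0)=0$. Let
$\nu_0=\nu(0)$ and $B_0<\nu_0k/2$. The right hand side is positive at
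$\Gamma=0$ and negative at $\Gamma_*=2B_0^2/\nu_0$, so
$0\le\Gamma\le\Gamma_*$. Since $\nu$ is nondecreasing, an integration by parts
gives $\int_0^t\dot\Gamma\,dt/\nu\le\Gamma_*/\nu_0$. From
$\Gamma\ge B_0^2/\nu-\dot\Gamma/\nu k^2$ we conclude that
\[
0<a(t)\le a(0)\exp\Bigl(\frac12-B_0^2\int_0^t\frac{dt}{\nu}\Bigr).
\]
If the integral diverges, $B$ tends to $(B_0,M\cos k_bz,0)$. The fraction of
the initial energy which arrives at $k_b$ is
\[
\frac{M^2}{M^2+B_0^2(2+j_0^2\Lambda^2)},
\]
and the Reynolds number obeys $|u|/\nu k_b\le2j_0B_0^2/(\nu_0k_b)^2$. Taking
$M^2=E$ and $B_0\to0$ proves the first half of Theorem 2.

This transfer survives a small $\eta>0$. One then has
$u_z=\partial_t\zeta-\eta\partial_x^2\zeta$, and $M\cos\phi$ solves the
equation for $B_y$ up to a term $\eta M|\nabla\phi|^2\cos\phi$. The pair
$(u_y,B_y)$ obeys a linear system which cannot increase
$\langle u_y^2+B_y^2\rangle$. Its rms error is therefore at most
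$\eta M\int_0^t\sup|\nabla\phi|^2dt$, which at any fixed time vanishes with
$\eta$.

For the second half, let $\eta=0$ and $k_b=1$, and let $\|\cdot\|_2$ denote
the rms value. The energy identity gives $\|B(t)\|_2\le\|B(0)\|_2$ and
$\int\nu\|\nabla u\|_2^2\,dt\le E$. The total strain is then bounded by
\begin{equation}\label{strain}
\int\|\nabla u\|_2\,dt\le\Sigma=\Bigl(E\int_0^\infty\frac{dt}\nu\Bigr)^{1/2}.
\end{equation}
Suppose that $\Sigma<\infty$ but $f(\Lambda)\not\to0$. There are then
solutions with $\Lambda_j\to\infty$ which, at some times $t_j$, have a fixed
positive fraction of their initial energy at $|k|=1$.

From here on we use only the induction equation. It is linear in $B$, so we
may normalize $\|B_j(0)\|_2=1$, and then $B_j(0)\to0$ in the Sobolev space
$H^{-1}$. It also keeps its form if we introduce the time
$\tau=\int_0^t(\|\nabla u_j\|_2+e^{-t})\,dt$ and the velocity
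$v_j=u_j\,dt/d\tau$. After $t_j$ we put $v_j=0$. All the fields are now
defined for $0\le\tau\le\Sigma+1$. The $v_j$ have zero mean and satisfy
$\|\nabla v_j\|_2\le1$.

The $B_j$ are bounded in $L^2$, and $\partial_\tau B_j={\rm curl}(v_j\times
B_j)$ is bounded in $H^{-3}$. A subsequence therefore converges to some $B$ in
$H^{-1}$, uniformly in $\tau$, while $v_j\to v$ weakly in $L^2_\tau H^1$. This
suffices to pass to the limit in $v_j\times B_j$, and we obtain
\[
\partial_\tau B+v\cdot\nabla B=B\cdot\nabla v,\qquad B(0)=0,\qquad
\|B\|_2\le1,\quad\|\nabla v\|_2\le1 .
\]
By the commutator lemma of DiPerna and Lions \cite{dl}, mollification commutes
with $v\cdot\nabla$ up to an error which vanishes in $L^1$, whenever
$v\in L^1_\tau H^1$ and $B\in L^\infty_\tau L^2$. The chain rule thus holds
for smooth functions of $B$ with bounded gradient. For every $\theta>0$ we get
\[
\frac d{d\tau}\bigl\langle\ln(1+|B|^2/\theta)\bigr\rangle
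=\Bigl\langle\frac{2B\cdot(B\cdot\nabla v)}{\theta+|B|^2}\Bigr\rangle\le2 .
\]
Letting $\theta\to0$ shows that $B=0$. This contradicts the finite energy at
$|k|=1$ at the final time, and Theorem 2 is proved.

For $\nu\propto t^\gamma$ at late times, the threshold is therefore
$\gamma=1$. It agrees with the heuristic comparison of $t$ with the time scale
$\nu/B^2$ \cite{bj,uchida}. The Silk viscosity in the radiation era has
$\gamma=2$, so in the ideal limit its cascade covers only a bounded range of
scales, controlled by $\Sigma$ and not by the Reynolds number. This is in line
with the different outcomes found in \cite{sb} for constant and for growing
viscosity.

\bigskip
We have thus established, for incompressible MHD in three dimensions, the
inverse transfer at large viscosity which was conjectured in \cite{beo2},
together with the absence of equipartition. At constant viscosity it need
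never stop. It should be stressed that these are existence statements. The
initial field of Theorem 1 is modulated on all scales, so it is not Gaussian
and has long-range higher correlations even though its spectrum vanishes at
small $k$. It does not contradict the Hosking law for causally generated
fields with short-range correlations. We also have no rate for the growth of
$Bl$, because the ratios $N_j$ may increase very fast. The second half of
Theorem 2, on the other hand, holds for every smooth ideal solution. Whether a
typical random field cascades for ever at constant viscosity remains unproved.

\end{document}
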